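# Gaussian fluctuations around the inhomogeneous circular law

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider non-Hermitian random matrices with independent complex entries whose variances are of the same order but otherwise arbitrary. We prove a central limit theorem for the linear eigenvalue statistics of $C^2$ test functions, with a polynomial rate and an explicit variance. The covariance kernel is minus the log-determinant of a two-point stability operator, plus a fourth cumulant term. It depends on the variance profile, but on small scales it reduces to that of the Gaussian free field.

## 1. Introduction

By the circular law, the eigenvalues $\sigma_1,\dots,\sigma_N$ of an $N\times N$ matrix with i.i.d. centered entries of variance $1/N$ fill the unit disc uniformly. They fluctuate far less than independent points would. For smooth $f$, the linear spectral statistic
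$$\operatorname{LSS}(f):=\sum_i f(\sigma_i)$$
has Gaussian fluctuations of order one. Rider and Virág [RV] proved this for the complex Ginibre ensemble and identified the limit in terms of the Gaussian free field. Rider and Silverstein [RS] treated general entries and analytic $f$, and Kopel [Ko] treated smooth $f$ under a four moment matching condition. The general i.i.d. case was settled by Cipolloni, Erdős and Schröder [CES1, CES2].

In many applications, such as structured neural networks, the variances form a non-constant matrix $S$. The limiting density is then non-uniform and has in general no closed form. This *inhomogeneous circular law* was proved by Cook, Hachem, Najim and Renfrew [CHNR], and on optimal local scales by Alt, Erdős and Krüger [AEK1, AEK2]. The latter works bound the fluctuations of $\operatorname{LSS}(f)$ by $N^{\varepsilon}$ but do not determine their law. To our knowledge, central limit theorems for variance profiles were known only for polynomial or analytic test functions [AJS, J]. This excludes every nonzero function supported inside the spectrum.

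Our main result is a central limit theorem for arbitrary $C^2$ test functions and arbitrary profiles with entries of order $1/N$. The support of $f$ may cross the spectral edge. We assume no regularity of the profile and no moment matching. We also show that the dependence on $S$ disappears when $f$ is localized near a point of the bulk.

### 1.1 Proof strategy

Girko's formula reads
$$\operatorname{LSS}(f)=\frac1{4\pi}\int\Delta f(z)\log|\det(X-z)|^2\,d^2z .\tag{1.1}$$
The difficulty is that singular values of $X-z$ on all scales down to $1/N$ contribute to the integrand. One must show that the small ones cancel in the integral.

By moment matching, we may assume that $X=X_0+B_t$, where $B$ is a complex matrix Brownian motion and $t$ is a small negative power of $N$. We split the log-determinant into its conditional mean given $X_0$ and a martingale. Both are governed by the gradient of $A\mapsto\mathbb E\log|\det(A+B_\tau)|^2$, which we compute from the law of a Gaussian null vector.

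The martingales at two points $z,z'$ are correlated only through overlaps of singular vectors. We show that these overlaps are small, so the martingale part disappears from (1.1). The conditional mean turns out to be a log-determinant of $X_0-z$ regularized at the large scale $t$. At that scale Stein's method applies, and crude error estimates suffice.

### 1.2 Relation to prior work

For i.i.d. entries, the central limit theorem has been extended to all mesoscopic scales [CES3], to matrix dynamics [BCH] and to minors [CEK1]. In that setting the Dyson equation is scalar and explicitly solvable. For variance profiles, the characteristic polynomial outside the spectrum is studied in [HL]. Hermitian counterparts of our results appear in [LLS, Ri, EL].

We rely on the local laws of [AEK1, AEK2]. The two-parameter resolvent expansion of Section 5.1 adapts that of Landon, Lopatto and Sosoe [LLS], which is based on [EKYY]. We also take from [LLS] the convexity bound on the two-point stability operator (see also [Ki]), the expansion of its top eigenvalue, and the use of a Gaussian component to pass from a short-scale statistic to a large-scale statistic of the initial matrix.

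The role of singular vector overlaps was found in [CES1]. A splitting into a conditional mean and a martingale is used for i.i.d. matrices in [CEK2]. Those works rely on the relaxation of Dyson Brownian motion, which we replace by an exact formula. Spherical integrals related to that formula appear in [MO]. Our form of Stein's method is a variant of Chatterjee's [Ch], and the comparison argument is the four moment method, applied to log-determinants in [TV2].

### 1.3 Organization of the paper

Section 2 states the results, and Section 3 collects the technical inputs. Sections 4 and 5 treat the stability operator and products of resolvents. Section 6 proves the central limit theorem on large scales and computes the variance. Section 7 analyzes the Gaussian component, and Section 8 removes it.

## 2. Model and main results

**Definition 2.1.** An $N\times N$ matrix $X=(x_{kl})$ with independent complex entries has *flat profile* $S=(s_{kl})$ if
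$$\mathbb Ex_{kl}=\mathbb Ex_{kl}^2=0,\qquad \mathbb E|x_{kl}|^2=s_{kl},\qquad c\le Ns_{kl}\le C,\qquad \mathbb E|\sqrt Nx_{kl}|^p\le C_p\quad(p\ge1).$$

We normalize the spectral radius of $S$ to be $1$, so that the limiting spectrum is the unit disc. Fix $R\ge2$. We write $\lambda_1\le\dots\le\lambda_N$ for singular values and assume:

**(A)** There is $B>0$ such that $\mathbb P(\lambda_1(X-z)\le N^{-B})\le N^{-5}$ for $|z|\le R$ and large $N$.

This holds if the entries have densities bounded by a power of $N$, by the usual estimate of the distance from a row to the span of the others. The density assumption of [AEK1] serves the same purpose. For i.i.d. entries with a fixed law, (A) always holds [TV1].

For $\eta>0$, let $v,w\in(0,\infty)^N$ be the unique solution of the Dyson equation
$$v=ub,\qquad w=ua,\qquad\text{where}\quad a=\eta+Sw,\quad b=\eta+S^{\mathsf T}v,\quad u=\frac1{ab+|z|^2}.\tag{2.1}$$
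Operations on vectors are entrywise. For $|z|\ne1$ the solution extends to $\eta=0$. When $|z|>1$ the extension is $v=w=0$, $u=|z|^{-2}$. Primes denote quantities evaluated at a second point $z'$. Identifying vectors with diagonal matrices, set
$$\mathcal S=\begin{pmatrix}0&S\\S^{\mathsf T}&0\end{pmatrix},\qquad \mathcal T=\begin{pmatrix}-vv'&z\bar z'uu'\\ \bar zz'uu'&-ww'\end{pmatrix}.$$
Let $s^{(4)}_{kl}=\mathbb E|x_{kl}|^4-2s_{kl}^2$. With all quantities taken at $\eta=0$, define
$$\mathcal K(z,z')=-\log\det(1-\mathcal T\mathcal S)+\sum_{k,l}s^{(4)}_{kl}\,v_kw_l\,v'_kw'_l,$$
$$V(f)=\frac1{16\pi^2}\iint\Delta f(z)\Delta f(z')\,\mathcal K(z,z')\,d^2z\,d^2z'.$$

**Theorem 2.2.** *Let $X$ have a flat profile and satisfy (A). There are $c,C>0$ such that the following holds. For every real $f\in C^2$ supported in $\{|z|\le R\}$ with $\|\Delta f\|_\infty\le1$, we have $|V(f)|\le C$ and*
$$\left|\mathbb E\,e^{i\xi(\operatorname{LSS}(f)-\mathbb E\operatorname{LSS}(f))}-e^{-\xi^2V(f)/2}\right|\le CN^{-c},\qquad|\xi|\le N^c.$$

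**Theorem 2.3.** *Under the same assumptions, fix $0<|z_0|<1$ and a real $f\in C_c^2(\mathbb C)$. Let $f_\ell(z)=f((z-z_0)/\ell)$. Then*
$$V(f_\ell)=\frac1{4\pi}\int|\nabla f|^2\,d^2z+O(\ell),$$
*uniformly in $N$. If $\ell\to0$ and $\ell\ge N^{-c/3}$, then $\operatorname{LSS}(f_\ell)-\mathbb E\operatorname{LSS}(f_\ell)$ converges to a centered normal variable with variance $\frac1{4\pi}\int|\nabla f|^2$.*

**Remark.** Suppose that $S$ is symmetric and stochastic, with eigenvalues $\theta_j$. For $z,z'$ in the disc,
$$\det(1-\mathcal T\mathcal S)=\prod_j\Big(|1-\theta_jz\bar z'|^2-\theta_j^2(1-|z|^2)(1-|z'|^2)\Big).$$
The factor with $\theta_j=1$ equals $|z-z'|^2$ and gives the i.i.d. kernel. Thus the fluctuations depend on $S$ even when the limiting density does not.

We do not treat real entries, and Theorem 2.3 does not reach the scale $N^{-1/2+\varepsilon}$ known in the i.i.d. case.

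### 2.1 Notation

Constants depend only on $R$ and on the constants in Definition 2.1 and (A). We write $Y\prec\Lambda$ if $\mathbb P(|Y|>N^\varepsilon\Lambda)\le N^{-D}$ for all $\varepsilon,D>0$ and large $N$, uniformly in all parameters. The variables to which we apply this have polynomially bounded moments. Such bounds therefore pass to moments, conditional expectations and integrals. We write $Y=O_2(\Lambda)$ if $(\mathbb E|Y|^2)^{1/2}\prec\Lambda$.

For a square matrix $A$, put
$$L_\eta(A)=\sum_i\log(\lambda_i^2+\eta^2),\qquad n_\eta(A)=\sum_i\frac{\eta^2}{\lambda_i^2+\eta^2}.$$
Then $\partial_\eta L_\eta=2n_\eta/\eta$, the function $n_\eta$ increases in $\eta$, and
$$0\le L_\eta-L_0\lesssim n_\eta\log(2+\eta/\lambda_1).\tag{2.2}$$

We index $\mathbb C^{2N}$ by $1,\dots,N,\bar1,\dots,\bar N$ and use Greek letters for general indices. For a $2N\times2N$ matrix $Y$, let $Y_{[kl]}$ be the block with rows $k,\bar k$ and columns $l,\bar l$. Let $\mathcal S[Y]$ be the diagonal matrix with entries $\sum_\nu\mathcal S_{\alpha\nu}Y_{\nu\nu}$. Set
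$$H=\begin{pmatrix}0&X-z\\(X-z)^*&0\end{pmatrix},\qquad G=(H-i\eta)^{-1},\qquad M=\begin{pmatrix}iv&-zu\\-\bar zu&iw\end{pmatrix},$$
and $M_k=M_{[kk]}$. Then $L_\eta(X-z)=\log|\det(H-i\eta)|$, $\mathcal T_{\alpha\beta}=M_{\alpha\beta}M'_{\beta\alpha}$, and
$$-M^{-1}=\begin{pmatrix}i\eta&z\\\bar z&i\eta\end{pmatrix}+\mathcal S[M].\tag{2.3}$$

### 2.2 Preliminary results

Let $\rho=\rho(z,\eta)=N^{-1}\sum_kv_k=N^{-1}\sum_kw_k$. By [AEK1, Sections 3–4], for $\eta\le1$ and $|z|\le R$ we have $v_k\asymp w_k\asymp\rho$, $u_k\asymp1$, and
$$\rho\asymp\eta^{1/3}+(1-|z|)^{1/2}\quad(|z|\le1),\qquad\rho\asymp\frac{\eta}{|z|-1+\eta^{2/3}}\quad(|z|\ge1).\tag{2.4}$$
On compact subsets of the open disc, the solution at $\eta=0$ is smooth in $|z|^2$, with derivatives bounded uniformly in $N$. We also use the standard fact that $\|X\|\le C$ with probability $1-O(N^{-D})$ for every $D$.

The next result combines Theorem 5.2 of [AEK1] and Theorem 5.2 of [AEK2]. It does not require (A). It involves a scale $\eta_f(z)\gtrsim N^{-1}$, about which we need only that $\eta_f\lesssim N^{-2/3}$, that $N\eta_f\rho(z,\eta_f)\lesssim1$, and that $\eta_f\lesssim N^{-1}(1-|z|)^{-1/2}$ for $|z|<1$.

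**Theorem 2.4 (local law).** *Let $X$ have a flat profile, and let $|z|\le R$ and $\eta\ge N^\varepsilon\eta_f$. For deterministic $h$ with $\|h\|_\infty\le1$,*
$$\max_{\alpha,\beta}|(G-M)_{\alpha\beta}|\prec\sqrt{\frac\rho{N\eta}}+\frac1{N\eta}\qquad(\eta\le1),$$
$$\frac1N\sum_\alpha h_\alpha(G-M)_{\alpha\alpha}\prec\frac1{N\eta}\qquad(\eta\le N^{10}).$$

Consequently, for $N^{-2}\le\eta\le1$,
$$n_\eta=N\eta\rho+O_\prec(1),\qquad\max_{\alpha,\beta}|G_{\alpha\beta}|\prec1+\frac1{N\eta},\qquad L_\eta-\mathbb EL_\eta=O_2(1).\tag{2.5}$$
Indeed, $\eta\operatorname{Im}G_{\alpha\alpha}$ increases in $\eta$, so it is $\prec N^{2\varepsilon-1}$ for $\eta\le N^\varepsilon\eta_f$. The Ward identity gives
$$|\partial_\eta G_{\alpha\beta}|\le\eta^{-1}\max_\nu\operatorname{Im}G_{\nu\nu}.\tag{2.6}$$
These facts extend the first two bounds below $N^\varepsilon\eta_f$. The third follows by integrating $2n_\eta/\eta$ up to $N^{10}$.

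As long as $\max|G_{\alpha\beta}|\prec N^{1/4}$, a resolvent expansion shows that the entrywise bounds persist when one entry of $X$ is changed by $O_\prec(N^{-1/2})$. We use this in all Taylor expansions.

## 3. Main technical inputs to the proof of Theorem 2.2

Fix
$$t=N^{-1/100},\qquad\kappa=t^{1/100},\qquad\eta_-=\kappa/N,\qquad\eta_1=N^{-3/5},\qquad\phi=\Delta f/(4\pi).$$
Let $\mathfrak B=\{\kappa\le|z|\le1-\kappa\}$ and $\mathfrak O=\{1+\kappa\le|z|\le R\}$. The rest of $\{|z|\le R\}$ has area $O(\kappa)$. We call $z,z'\in\mathfrak B\cup\mathfrak O$ *separated* if $|\sin\arg(z\bar z')|\ge\kappa$. The other pairs have measure $O(\kappa)$.

We now construct a matrix with a Gaussian component. Let $p_{kl}=t/(4Ns_{kl})$. Take independent variables $r_{kl}$ equal to $0,1,2$ with probabilities $7p_{kl},1-8p_{kl},p_{kl}$, so that
$$\mathbb Er_{kl}^2=1-4p_{kl},\qquad\mathbb Er_{kl}^3=1,\qquad\mathbb Er_{kl}^4=1+8p_{kl}.$$
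Let $B_s$ be a matrix of independent complex Brownian motions with $\mathbb E|(B_s)_{kl}|^2=s/N$. Set
$$X_0=(r_{kl}x_{kl}),\qquad X_s=X_0+B_s\quad(0\le s\le t).$$
The entries of $X_t$ and $X$ have the same mixed moments up to order three. Those of order four differ by $O(tN^{-2})$.

The matrix $X_s$ has the flat profile $S_s=(s_{kl}-(t-s)/N)$, whose spectral radius is $1-O(t)$. Since $t\ll\kappa$, Section 2.2 applies after rescaling, and $\rho\gtrsim\sqrt\kappa$ on $\mathfrak B$. The distance estimate for Gaussian rows gives
$$\mathbb P(\lambda_1(X_s-z)\le x)\lesssim N^4x^2\qquad(s\ge t/2).\tag{3.1}$$

For $z\in\mathfrak B$, put $\eta_z=t\rho(z,0)$, so that $t\sqrt\kappa\lesssim\eta_z\lesssim t$. The vectors $a,b$ in (2.1) are unchanged when $(S,0)$ is replaced by $(S_0,\eta_z)$. Hence
$$\text{the solution for the profile }S_0\text{ at }(z,\eta_z)\text{ is }M(z,0).\tag{3.2}$$

The first input is a central limit theorem for regularized log-determinants. It is proved in Section 6.

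**Theorem 3.1.** *Let*
$$F=\int_{\mathfrak B}\phi\,L_{\eta_z}(X_0-z)\,d^2z+\int_{\mathfrak O}\phi\,L_{\eta_1}(X_t-z)\,d^2z.$$
*For some $c>0$ and all $|\xi|\le N^c$, we have $\mathbb Ee^{i\xi(F-\mathbb EF)}=e^{-\xi^2V(f)/2}+O(N^{-c})$.*

The second input passes from scale zero to scale $\eta_z$. It is proved in Section 7.

**Theorem 3.2.** *We have*
$$\operatorname{Var}\int_{\mathfrak B}\phi\,\big(L_0(X_t-z)-L_{\eta_z}(X_0-z)\big)\,d^2z\prec\kappa.$$

The third input controls very small singular values. Its two parts are proved in Sections 5.1 and 7.3.

**Proposition 3.3.** *(i) For $z\in\mathfrak O$, $\mathbb En_{\eta_1}(X_t-z)\prec N^{-1/6}$. (ii) For $z\in\mathfrak B$, $\mathbb En_{\eta_-}(X_t-z)\prec\kappa^2$.*

## 4. Estimates on the stability operator

Let $\|\cdot\|$ denote the $\ell^\infty\to\ell^\infty$ norm in this section, and put $\Gamma(K)=\|(1-K)^{-1}\|$. If $K$ has entries $O(1/N)$, the identity $(1-K)^{-1}=1+K+K(1-K)^{-1}K$ gives
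$$\big|[(1-K)^{-1}-1]_{\alpha\nu}\big|\lesssim\Gamma(K)/N,\qquad|\operatorname{tr}K(1-K)^{-1}|\lesssim\Gamma(K).\tag{4.1}$$

**Lemma 4.1.** *Let $0\le r\le1$, let $\varphi=\arg(z\bar z')$, and let $0\le\mathcal C\le\mathcal S$ entrywise.*

1. *If $|z|,|z'|<1$ and $0\le\eta\le1$, then $\Gamma(r\mathcal T\mathcal S)\lesssim\big(1-r+\min(|zz'|,\rho\rho')^2\sin^2\varphi\big)^{-1}$.*
2. *If $|z|,|z'|<1$ and $\mathcal C\le(1-ct)\mathcal S$, then $\Gamma(r\mathcal T\mathcal C)\lesssim1/t$.*
3. *If $\eta=0$ and $\max(|z|,|z'|)>1$, then $\Gamma(r\mathcal T\mathcal C)\lesssim\big(1-r/\max(|z|,|z'|)\big)^{-1}$.*

**Proof.** Let $K(z,z')=\mathcal T\mathcal S$, and let $|K|$ be its entrywise modulus. Each entry of $K$ is a single product, so entrywise
$$|K(z,z')|=\sqrt{|K(z,z)|\,|K(z',z')|}.$$
For $|z|<1$, put $m=(v,w)$. Equation (2.1) gives $|\mathcal T(z,z)|(\eta+\mathcal Sm)=m$, and hence $|K(z,z)|m\le m$. For $|z|>1$ and $\eta=0$, let $m$ consist of the Perron vectors of $S^{\mathsf T}$ and $S$, both with sum $1$. Then $|K(z,z)|m=|z|^{-2}m$.

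Let $h=\sqrt{mm'}$, whose entries are all comparable. By Cauchy–Schwarz, $|K(z,z')|h\le h$, with an extra factor $1/|z|$ for each point outside the disc. A Neumann series in the norm $\|y/h\|_\infty$ proves parts 2 and 3.

For part 1, consider an entry of $K^2$ in the upper left block. It has the form $A_1e^{2i\varphi}+A_2$, according to whether the intermediate index is unbarred or barred. Here $A_1\gtrsim|zz'|^2/N$ and $A_2\gtrsim(\rho\rho')^2/N$. Moreover,
$$|A_1e^{2i\varphi}+A_2|\le A_1+A_2-\min(A_1,A_2)\sin^2\varphi.$$
The lower right block is analogous. Thus $K^2$ has weighted norm at most $1-c\min(|zz'|,\rho\rho')^2\sin^2\varphi$. Now use $(1-rK)^{-1}=(1+rK)(1-r^2K^2)^{-1}$. ∎

Let $d(z)=\min(|z|,||z|-1|,1)$ and $\gamma=(d(z)d(z')\sin\varphi)^2$. At $\eta=0$, the lemma and (2.4) give $\Gamma(r\mathcal T\mathcal S)\lesssim(1-r+\gamma)^{-1}$. The determinant of $1-r\mathcal T\mathcal S$ is real, since $\mathcal T$ and $\mathcal S$ are Hermitian. For $\gamma>0$ it does not vanish on $0\le r\le 1$. Therefore
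$$-\log\det(1-\mathcal T\mathcal S)=\int_0^1\operatorname{tr}\big[\mathcal T\mathcal S(1-r\mathcal T\mathcal S)^{-1}\big]dr=O\big(\log(2/\gamma)\big).\tag{4.2}$$
In particular, $|V(f)|\le C$. For separated points, $\gamma\ge\kappa^6$.

## 5. Resolvent expansions

### 5.1 One and two resolvents

In this subsection $X$ has any flat profile, $N^{-1}\le\eta\le1$, and $M$ solves (2.3) at some $\eta_M\in[0,1]$. We assume that
$$\max_{\alpha,\beta}|(G-M)_{\alpha\beta}|\prec\Psi,\qquad N^{-1/2}\le\Psi\le N^{-c}.\tag{5.1}$$
Let $P_k$ be the expectation over all variables attached to row $k$ and column $k$ of $X$, and let $Q_k=1-P_k$. Let $G^{(k)}$ be the resolvent with indices $k,\bar k$ removed. For $y,l\ne k$, the Schur complement formulas are
$$G_{[ky]}=-G_{[kk]}\sum_{l\ne k}H_{[kl]}G^{(k)}_{[ly]},\qquad G_{[ly]}=G^{(k)}_{[ly]}+G_{[lk]}G_{[kk]}^{-1}G_{[ky]},\tag{5.2}$$
together with the transposed version of the first. In particular, $G_{[ly]}-G^{(k)}_{[ly]}\prec\Psi^2$.

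**Lemma 5.1.** *Suppose that $F_k\prec\Lambda$ and $Q_jF_k\prec\Lambda\Psi$ for distinct $j,k$ in an index set $I$. Then $N^{-1}\sum_{k\in I}Q_kF_k=O_2(\Lambda\Psi)$.*

**Proof.** The projections commute, so for $j\ne k$,
$$\mathbb E\,Q_kF_k\overline{Q_jF_j}=\mathbb E\,Q_kQ_jF_k\overline{Q_kQ_jF_j}\prec\Lambda^2\Psi^2.$$
The terms $j=k$ contribute $\Lambda^2/N\le\Lambda^2\Psi^2$ to the second moment. ∎

**Lemma 5.2.** *We have*
$$P_kG_{[kk]}=M_k+M_k\big(i(\eta-\eta_M)+\mathcal S[G-M]\big)_{[kk]}M_k+O_\prec(\Psi^2).\tag{5.3}$$
*Suppose that $\eta=\eta_M$, that $\Psi^2=1/(N\eta)$ and that Theorem 2.4 applies. Then for bounded deterministic $h_k$,*
$$N^{-1}\sum_kh_k(G_{[kk]}-M_k)=O_2(\Psi^2).\tag{5.4}$$
*Finally, let $G^\circ$ be the resolvent with $x_{kl}$ set to zero, and let $y_{kl}\prec N^{-1/2}$ depend only on the variables attached to $(k,l)$. Then*
$$N^{-1}\sum_{k\ne l}y_{kl}G^\circ_{\bar lk}=O_2(\sqrt N\Psi^2).\tag{5.5}$$

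**Proof.** We have $G_{[kk]}^{-1}=H_{[kk]}-i\eta-\sum_{l,l'\ne k}H_{[kl]}G^{(k)}_{[ll']}H_{[l'k]}$. By (2.3) and (5.2),
$$P_k\big(G_{[kk]}^{-1}-M_k^{-1}\big)=-\big(i(\eta-\eta_M)+\mathcal S[G-M]\big)_{[kk]}+O_\prec(\Psi^2).$$
Expanding the inverse around $M_k^{-1}$ gives (5.3). Then (5.4) follows from (5.3), the averaged law and Lemma 5.1.

For (5.5), replace $G^\circ_{[ll]}$ by $M_l$ in the first identity of (5.2). This shows that $P_lG^\circ_{[lk]}\prec\Psi^2$. Since $G^\circ$ is independent of $y_{kl}$, we get $P_l(y_{kl}G^\circ_{\bar lk})\prec N^{-1/2}\Psi^2$. For fixed $k$, apply Lemma 5.1 to the sum over $l$ with $\Lambda=N^{-1/2}\Psi$. Then sum over $k$. ∎

**Proof of Proposition 3.3(i).** For $z\in\mathfrak O$, (2.4) gives $M(z,\eta_1)-M(z,0)=O(\eta_1/\kappa)$ entrywise. By Theorem 2.4, (5.1) holds with $\eta_M=0$ and $\Psi=N^{-2/5}$. Let $g$ be the diagonal of $\mathbb EG$. Taking the expectation of (5.3) gives $g=\mathcal T(i\eta_1+\mathcal Sg)+O_\prec(\Psi^2)$. By Lemma 4.1, $\|g\|_\infty\prec(\eta_1+\Psi^2)/\kappa$. Hence $\mathbb En_{\eta_1}\le N\eta_1\|g\|_\infty\prec N^{-1/5}/\kappa\le N^{-1/6}$. ∎

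Now let $X'$ be a second matrix, whose resolvent $G'$ satisfies (5.1) with $M'$. Assume that the pairs $(x_{kl},x'_{kl})$ are independent and that $c_{kl}=\mathbb Ex_{kl}\bar x'_{kl}$ is real. Define $\mathcal C$ from $(c_{kl})$ as $\mathcal S$ was defined from $S$.

**Lemma 5.3.** *Fix $y$, a deterministic $2\times2$ matrix $B$ with $\|B\|\le1$, and a deterministic $h$ with $\|h\|_\infty\le1$. Let $\theta\in\mathbb C^{2N}$ list the diagonal entries of $F_k=G_{[ky]}BG'_{[yk]}$, $1\le k\le N$. Let $d\in\mathbb C^{2N}$ equal the diagonal of $M_yBM'_y$ at $y,\bar y$ and vanish elsewhere. Then*
$$h^{\mathsf T}\theta=h^{\mathsf T}(1-\mathcal T\mathcal C)^{-1}d+O_2\big(\Gamma(\mathcal T\mathcal C)N\Psi^3\big).$$

**Proof.** Let $k\ne y$. By (5.2),
$$F_k=M_k\sum_{l,l'\ne k}H_{[kl]}G^{(k)}_{[ly]}BG'^{(k)}_{[yl']}H'_{[l'k]}\,M'_k+O_\prec(\Psi^3).$$
Only the terms $l=l'$ survive $P_k$. For a $2\times2$ matrix $Y$,
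$$\mathbb E\,H_{[kl]}YH'_{[lk]}=\operatorname{diag}(c_{kl}Y_{22},\,c_{lk}Y_{11}).$$
Restoring the removed indices and the term $l=k$ costs $O_\prec(\Psi^3+\Psi^2/N)$. So the diagonal of $P_kF_k$ agrees with $\mathcal T\mathcal C\theta$ at $k,\bar k$, up to $O_\prec(\Psi^3)$.

We also have $F_k\prec\Psi^2$, and $Q_jF_k\prec\Psi^3$ for $j\ne k,y$. At $y,\bar y$ we have $\theta-d\prec\Psi$ and $\mathcal T\mathcal C\theta\prec\Psi^2$. Hence $\theta=d+\mathcal T\mathcal C\theta+e$, where Lemma 5.1 gives $\tilde h^{\mathsf T}e=O_2(N\Psi^3\|\tilde h\|_\infty)$ for every deterministic $\tilde h$. Take $\tilde h^{\mathsf T}=h^{\mathsf T}(1-\mathcal T\mathcal C)^{-1}$ and use (4.1). ∎

### 5.2 Overlaps of singular vectors

Write $X_s-z=\sum_i\lambda_i\mathbf p_i\mathbf q_i^*$ for the singular value decomposition, and similarly at $z'$. Define
$$o_{ij}=|\langle\mathbf p_i,\mathbf p_j'\rangle|^2+|\langle\mathbf q_i,\mathbf q_j'\rangle|^2,\qquad\Omega(\eta)=\sum_{i,j}\frac{\eta^2}{\lambda_i^2+\eta^2}\,\frac{\eta^2}{\lambda_j'^2+\eta^2}\,o_{ij}.$$

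**Proposition 5.4.** *For separated $z,z'\in\mathfrak B$, $0\le s\le t$ and $0<\eta\le\sqrt t$,*
$$\mathbb E\,\Omega(\eta)\prec\kappa^{-12}\big(N\eta\sqrt t+N^{-1/6}\big).$$

**Proof.** Since $\Omega$ is increasing, we may assume that $\eta\ge N^{-2/3}$. We use the profile $S_s$ and $\Psi=(N\eta)^{-1/2}$. Lemma 4.1 gives $\Gamma\lesssim\kappa^{-6}$ for both orders of $z,z'$.

Let $E_1,E_2$ project onto the unbarred and barred coordinates. Then
$$\Omega=-\eta^2\sum_{j=1,2}\operatorname{tr}(E_jGE_jG').$$
Fix $j$ and put $Y=GE_jG'$. Lemma 5.3, with the two resolvents interchanged, gives
$$Y_{[kk]}=O_2\big(\kappa^{-6}(1+N\Psi^3)\big).\tag{5.6}$$
We improve this bound in expectation.

Let $W=H-\mathbb EH$. By (2.3), $G=M-M(W+\mathcal S[M])G$. Since $\mathbb Ex_{kl}^2=0$, Taylor expansion gives, for smooth $\chi$,
$$\mathbb E\,W_{\alpha\nu}\chi=\mathcal S_{\alpha\nu}\,\mathbb E\,\frac{\partial\chi}{\partial W_{\nu\alpha}}+O_\prec\big(N^{-3/2}\sup|\partial^2\chi|\big).$$
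Take $\chi=Y_{\nu\beta}$. Its second derivatives are sums of products of two resolvent entries and one entry of $Y$. By the Ward identity they are $\prec1/\eta$. Summing over $\nu$, we obtain entrywise
$$\mathbb E\,WY=-\mathbb E\big(\mathcal S[G]Y+\mathcal S[Y]G'\big)+O_\prec(N^{-1/2}/\eta).$$
Let $y$ be the diagonal of $\mathbb EY$. It follows that
$$[(1-\mathcal T\mathcal S)y]_\alpha=\mathbb E\big(M\mathcal S[G-M]Y\big)_{\alpha\alpha}+\mathbb E\big(M\mathcal S[Y](G'-M')\big)_{\alpha\alpha}+O_\prec(1+N^{-1/2}/\eta).$$

Average this identity against deterministic weights $h_\alpha$ bounded by $1$. In the first term, use $\mathcal S[G-M]\prec\Psi^2$ and (5.6). The second term becomes
$$\frac1N\sum_\nu\mathbb E\Big[Y_{\nu\nu}\sum_{\alpha,\beta}h_\alpha M_{\alpha\beta}\mathcal S_{\beta\nu}(G'-M')_{\beta\alpha}\Big],$$
and the inner sum is $O_2(\Psi^2)$ by (5.4). Both terms are therefore $\prec\kappa^{-6}\Psi^2(1+N\Psi^3)$. Inverting $1-\mathcal T\mathcal S$ with (4.1) gives
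$$N^{-1}|\mathbb E\operatorname{tr}E_jY|\prec\kappa^{-12}\big(1+N^{-1/2}/\eta+N\Psi^5\big).$$
Thus $\mathbb E\Omega\prec\kappa^{-12}(N\eta^2+N^{1/2}\eta+\Psi)$, which implies the claim. ∎

## 6. Stein's method and calculation of the variance

### 6.1 Proof of Theorem 3.1

Put $(X^z,\eta)=(X_0,\eta_z)$ on $\mathfrak B$ and $(X^z,\eta)=(X_t,\eta_1)$ on $\mathfrak O$. Let $L(z)=L_\eta(X^z-z)$. By (3.2) and Theorem 2.4, (5.1) holds in both cases with $M=M(z,0)$ and $\Psi=N^{-2/5}$.

Regard $F$ as a function of the independent variables $\omega_j=((X_0)_{kl},(B_t)_{kl})$, where $j=(k,l)$. Let $\mathbb E_j$ integrate out $\omega_j$, and let $D_j=1-\mathbb E_j$. Form $\omega^r$ by keeping each coordinate with probability $r$ and resampling it otherwise. Let $\omega^{r,j}$ be $\omega^r$ with its $j$th coordinate set to $\omega_j$. Then
$$\operatorname{Cov}(g,F)=\int_0^1\sum_j\mathbb E\big[D_jg(\omega)\,D_jF(\omega^{r,j})\big]dr.\tag{6.1}$$
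Indeed, in the Hoeffding decomposition the integrand equals $\sum_A|A|r^{|A|-1}\mathbb Eg_AF_A$.

Let $x$ be the $(k,l)$ entry of $X^z$. A superscript $\circ$ means that $\omega_j$ is set to zero. For $k\ne l$, the resolvent expansion gives
$$L-L^\circ=2\operatorname{Re}(G^\circ_{\bar lk}x)+v_kw_l|x|^2+O_\prec(\Psi/N),\tag{6.2}$$
$$G_{\bar lk}=G^\circ_{\bar lk}+v_kw_l\bar x+O_\prec(\Psi/\sqrt N).\tag{6.3}$$
For $k=l$ these hold with $1$ in place of $\Psi$. The $N$ diagonal entries then contribute $O_\prec(N^{-1/2})$ in total to each error below.

By (6.2), $\sum_j|F-F^\circ|^3\prec N^{-1/2}$. Take $g=e^{i\xi(F-\mathbb EF)}$ in (6.1) and expand around $g^\circ$. We get
$$\operatorname{Cov}(g,F)=i\xi\,\mathbb E\Big[g\int_0^1\!\!\iint\phi(z)\phi(z')\,\mathcal V\;d^2z\,d^2z'\,dr\Big]+O_\prec(\xi^2N^{-1/2}),$$
where $z,z'$ range over $\mathfrak B\cup\mathfrak O$ and
$$\mathcal V=\sum_j\mathbb E_j\big[D_jL(z;\omega)\,D_jL(z';\omega^{r,j})\big].$$

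We now compute $\mathcal V$. Let $x'$ be the $(k,l)$ entry of $X^{z'}(\omega)$ and let $c_j=\mathbb Ex\bar x'$. Thus $c_j=s_{kl}$ if both points lie in $\mathfrak O$, and $c_j=s_{kl}-t/N$ otherwise. Let $G'$ be the resolvent associated with $z'$ and $\omega^r$.

Insert (6.2) into $\mathcal V$. The errors in (6.2) contribute $O_\prec(\sqrt N\Psi^2)$. The products of a linear and a quadratic term have coefficients $O(N^{-3/2})$, so (5.5) bounds their sum. Since $\mathbb Exx'=0$,
$$\mathcal V=\sum_j\Big[2c_j\operatorname{Re}\big(G^\circ_{\bar lk}\overline{G'^\circ_{\bar lk}}\big)+\operatorname{Cov}(|x|^2,|x'|^2)\,v_kw_lv_k'w_l'\Big]+O_2(\sqrt N\Psi^2).$$

Next use (6.3) to replace $G^\circ,G'^\circ$ by $G,G'$. The mixed terms are again bounded by (5.5). The product of the two corrections is a sum of independent variables, equal to $2r\sum_jc_j^2v_kw_lv_k'w_l'+O_2(1/N)$. Since $\overline{G_{\bar lk}}=G_{k\bar l}$,
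$$\mathcal V=\sum_{\alpha,\nu}\mathcal C_{\nu\alpha}G_{\alpha\nu}G'_{\nu\alpha}+\sum_j\big[\operatorname{Cov}(|x|^2,|x'|^2)-2rc_j^2\big]v_kw_lv_k'w_l'+O_2(\sqrt N\Psi^2).$$

The matrices $X^z(\omega)$ and $X^{z'}(\omega^r)$ have cross-covariances $rc_j$. Parts 2 and 3 of Lemma 4.1 give $\Gamma(r\mathcal T\mathcal C)\lesssim1/t$. Apply Lemma 5.3 for each $\nu$, with $B$ the corresponding coordinate projection. The first sum equals
$$\operatorname{tr}\big[\mathcal T\mathcal C(1-r\mathcal T\mathcal C)^{-1}\big]+O_2(N\Psi^3/t).$$
All errors are $O_2(N^{-1/6})$. Integrating in $r$ shows that $\psi(\xi)=\mathbb Eg$ satisfies
$$\psi'(\xi)=-\xi\widetilde V\psi(\xi)+O_\prec\big((1+\xi^2)N^{-1/6}\big).\tag{6.4}$$
Here $\widetilde V$ is the integral of $\phi(z)\phi(z')$ against the kernel
$$-\log\det(1-\mathcal T\mathcal C)+\sum_j\big[\operatorname{Cov}(|x|^2,|x'|^2)-c_j^2\big]v_kw_lv_k'w_l'.$$
Taking $g=F$ in (6.1) gives $\operatorname{Var}F=\widetilde V+O_\prec(N^{-1/6})$. So $\widetilde V$ is nonnegative up to this error, and (6.4) can be integrated for $|\xi|\le N^c$.

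It remains to compare $\widetilde V$ with $V(f)$. The bracket in the last display is $s^{(4)}_{kl}+O(tN^{-2})$, and $\mathcal C-\mathcal S$ has entries $O(t/N)$. For separated pairs, (4.1) and (4.2) show that the two kernels differ by $O(t\kappa^{-12})$. On the remaining set, which has measure $O(\kappa)$, the kernels are $O(\log N)$ and $O(\log(2/\gamma))$ respectively. Hence $|\widetilde V-V(f)|\prec\kappa$, and the theorem follows. ∎

### 6.2 The variance on small scales: proof of Theorem 2.3

Let $z,z'$ be close to $z_0$, take $\eta=0$, and write $z/z'=e^{x+i\varphi}$. By the proof of Lemma 4.1, the matrix $P(z)$ with entries
$$P_{kl}=\frac{|z|^2u_k^2s_{lk}v_l}{v_k},\quad P_{k\bar l}=v_ks_{kl}w_l,\quad P_{\bar kl}=w_ks_{lk}v_l,\quad P_{\bar k\bar l}=\frac{|z|^2u_k^2s_{kl}w_l}{w_k}$$
is stochastic. Its entries are of order $1/N$. Conjugation by the diagonal matrix $(\sqrt{vv'},-\sqrt{ww'})$ turns $\mathcal T\mathcal S$ into
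$$\Pi_{\alpha\nu}=\sqrt{P_{\alpha\nu}(z)P_{\alpha\nu}(z')}\;e^{i\varphi J_{\alpha\nu}},$$
where $J_{kl}=1$, $J_{\bar k\bar l}=-1$, and $J=0$ on the other two blocks.

By Doeblin's theorem, $P=P(z')$ has a simple eigenvalue $1$ and a uniform spectral gap in $\ell^\infty$. Hence $\Pi$ has a unique eigenvalue $\lambda$ near $1$. It is real, because the characteristic polynomial of $\mathcal T\mathcal S$ is real. Let $\widehat\Pi$ be $\Pi$ with this spectral component removed. Then $\widehat\Pi$ and its derivatives have entries $O(1/N)$, and $\Gamma(\widehat\Pi)\lesssim1$. Therefore
$$\log\det(1-\Pi)=\log(1-\lambda)+k_1(z')+O(|z-z'|)\tag{6.5}$$
for some function $k_1$.

Let a dot denote the derivative in $\log|z|^2$ at $z'$. Put $\mathfrak s=\dot P/P$ entrywise and $\chi=(-\dot v/v,\ \dot w/w)$. Conjugating by $e^{i\varphi\chi}$ replaces $J$ by $\hat J_{\alpha\nu}=J_{\alpha\nu}+\chi_\nu-\chi_\alpha$. Define
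$$U_k=1+\frac{\dot u_k}{u_k},\qquad\delta_{kl}=\frac{\dot v_l}{v_l}-\frac{\dot b_k}{b_k},\qquad\delta'_{kl}=\frac{\dot w_l}{w_l}-\frac{\dot a_k}{a_k}.$$
Using $v=ub$ and $w=ua$, we find
$$\mathfrak s_{kl}=U_k+\delta_{kl},\qquad\hat J_{kl}=U_k-\delta_{kl},\qquad\hat J_{k\bar l}=\mathfrak s_{k\bar l},$$
$$\mathfrak s_{\bar k\bar l}=U_k+\delta'_{kl},\qquad\hat J_{\bar k\bar l}=-(U_k-\delta'_{kl}),\qquad\hat J_{\bar kl}=-\mathfrak s_{\bar kl}.$$
Since $b=S^{\mathsf T}v$ and $a=Sw$, we have $\sum_lP_{kl}\delta_{kl}=\sum_lP_{\bar k\bar l}\delta'_{kl}=0$. Differentiating the row sums of $P$ gives $\sum_\nu P_{\alpha\nu}\mathfrak s_{\alpha\nu}=\sum_\nu P_{\alpha\nu}(\mathfrak s_{\alpha\nu}^2+\dot{\mathfrak s}_{\alpha\nu})=0$. Consequently, in every row,
$$\sum_\nu P_{\alpha\nu}\hat J_{\alpha\nu}=0,\qquad\sum_\nu P_{\alpha\nu}\hat J_{\alpha\nu}^2=\sum_\nu P_{\alpha\nu}\mathfrak s_{\alpha\nu}^2=:I_\alpha.$$

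The conjugated matrix has entries $P\exp(x\mathfrak s+x^2\dot{\mathfrak s}+i\varphi\hat J+O(|x|^3))$. Its row sums are therefore
$$1-\tfrac12(x^2+\varphi^2)I_\alpha+ix\varphi\sum_\nu P_{\alpha\nu}\mathfrak s_{\alpha\nu}\hat J_{\alpha\nu}+O(|z-z'|^3).$$
Pair these with the left eigenvector of $\lambda$. That vector is within $O(|z-z'|)$ in $\ell^1$ of the stationary law $\pi$ of $P$. Taking real parts gives
$$1-\lambda=\tfrac12(x^2+\varphi^2)\sum_\alpha\pi_\alpha I_\alpha+O(|z-z'|^3).$$
The coefficient is bounded below, because $\hat J_{kl}+\hat J_{lk}=2$.

The fourth cumulant term in $\mathcal K$ is Lipschitz in $z$. With (6.5), we conclude that
$$\mathcal K(z,z')=-\log|z-z'|^2+k_2(z')+O(|z-z'|).$$
The function $k_2$ drops out of $V(f_\ell)$ because $\int\Delta f_\ell=0$. The identity $\Delta\log|z|^2=4\pi\delta_0$ then gives the formula for $V(f_\ell)$. The convergence in law follows from Theorem 2.2, applied to $f_\ell/\|\Delta f_\ell\|_\infty$. ∎

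## 7. The Gaussian component

### 7.1 Gaussian averages of the log-determinant

Let $W=A+B_\tau$, where $A=\sum_i\lambda_i\mathbf p_i\mathbf q_i^*$ is deterministic. Set $\theta=\tau/N$ and $\Phi_\tau(A)=\mathbb E\log|\det W|^2$. Then $\partial\Phi_\tau/\partial A_{kl}=\mathcal R_{lk}$, where $\mathcal R=\mathbb EW^{-1}$. By unitary invariance,
$$\mathcal R=\sum_ig_i\,\mathbf q_i\mathbf p_i^*,\qquad g_i=\tfrac12\,\partial_{\lambda_i}\Phi_\tau.$$

To compute $g_i$, take $A=\operatorname{diag}(\lambda_j)$. Let $\mathbf n$ be a unit vector annihilated by all rows of $W$ except the $i$th, and put $y=|\mathbf n_i|^2$. Then
$$(W\mathbf n)_i=\lambda_i\mathbf n_i+\sqrt\theta\,\zeta,\qquad(W^{-1})_{ii}=\frac{\mathbf n_i}{(W\mathbf n)_i},\tag{7.1}$$
where $\zeta$ is a standard complex Gaussian independent of $\mathbf n$. Since $\mathbb E(c+\sqrt\theta\zeta)^{-1}=(1-e^{-|c|^2/\theta})/c$, we obtain
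$$g_i=\frac1{\lambda_i}\,\mathbb E\big(1-e^{-\lambda_i^2y/\theta}\big).\tag{7.2}$$

**Lemma 7.1.** *We have $0\le g_i\le\min\big(\lambda_i^{-1},\ \theta^{-1/2},\ \sqrt\pi\,\theta^{-1}\mathbb E\lambda_2(W)\big)$.*

**Proof.** By (7.2), $g_i\le\min(\lambda_i^{-1},\mathbb E\sqrt{y/\theta})$, and $y\le1$. Let $Y$ be $W$ with row and column $i$ removed. Let $\mathbf c$ be the removed column without its $i$th entry. It is a centered Gaussian vector independent of $Y$, and
$$y=\frac1{1+\|Y^{-1}\mathbf c\|^2}\le\frac{\lambda_1(Y)^2}{\theta|\zeta'|^2}$$
for a standard complex Gaussian $\zeta'$ independent of $Y$. Now use $\mathbb E|\zeta'|^{-1}=\sqrt\pi$ and the interlacing inequality $\lambda_1(Y)\le\lambda_2(W)$. ∎

The next lemma identifies the law of $y$.

**Lemma 7.2.** *Suppose that $\tau\le1$, that $\lambda_N\le C$, and that $q>0$ solves $\theta\sum_j(\lambda_j^2+q)^{-1}=1$. Suppose that $\epsilon=1/(Nq^2)$ is sufficiently small. Then $qy/\theta$ has density $e^{-x}\big(1+O(\epsilon(1+x)^2)\big)$ on $x>0$. Consequently,*
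$$g_i=\frac{\lambda_i}{\lambda_i^2+q}\,(1+O(\epsilon)).\tag{7.3}$$

**Proof.** Let $W'$ be $W$ without row $i$. Put $d_j=\lambda_j^2$ for $j\ne i$ and $d_i=0$. By the Kac–Rice formula, the kernel of $W'$ has density on projective space proportional to
$$\exp\Big(-\theta^{-1}\sum_jd_j|\mathbf n_j|^2\Big)\;\mathbb E\big|\det(W'|_{\mathbf n^\perp})\big|^2.$$
Here we used that $W'\mathbf n$ and $W'|_{\mathbf n^\perp}$ are independent for fixed $\mathbf n$.

Let $D$ be a deterministic square matrix, and let $Z$ have independent complex Gaussian entries of variance $\theta$. Expansion in minors gives
$$\mathbb E|\det(D+Z)|^2=\theta^{-1}\int_0^\infty e^{-x/\theta}\det(D^*D+x)\,dx.$$
In our case $D^*D$ is the compression of $\operatorname{diag}(d_j)$ to $\mathbf n^\perp$, so $\det(D^*D+x)=\sum_k|\mathbf n_k|^2\prod_{j\ne k}(d_j+x)$. The vector $(y_j)=(|\mathbf n_j|^2)$ therefore has density on the simplex proportional to
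$$e^{-\sum_jy_j/\mu_j}\sum_kc_ky_k,\qquad\mu_j=\frac\theta{d_j+q},\qquad c_k=\int_0^\infty e^{-x/\theta}\prod_{j\ne k}(d_j+x)\,dx.$$
We inserted $q$ at no cost, because $\sum_jy_j=1$.

Write $\mu=\mu_i=\theta/q$. The equation for $q$ gives $q\le1$ and $\theta\lesssim1/N$. Also, $q\mu\lesssim\mu_j\le\mu$ and $1-\mu\le\sum_{j\ne i}\mu_j\le1$. Integrating out the other coordinates, we find that $y=y_i$ has density proportional to
$$e^{-y/\mu}\Big[c_i\,y\,h_i(1-y)+\sum_{k\ne i}c_k\mu_k\,h_k(1-y)\Big].\tag{7.4}$$
Here $h_i$ is the density of a sum of independent exponential variables with means $\mu_j$, $j\ne i$. For $k\ne i$, the sum defining $h_k$ contains one more exponential variable, of mean $\mu_k$.

Let $h$ be any of these densities, with mean $m$, variance $\Sigma$ and characteristic function $\hat h$. Then $|m-1|\le\mu$ and $\mu^2/\Sigma\lesssim\epsilon$, and all the variances are comparable. The product formula for $\hat h$ gives
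$$e^{-\Sigma\xi^2/2}\le|\hat h(\xi)|\le(1+\xi^2\mu^2)^{-\Sigma/(2\mu^2)},\qquad|\arg\hat h(\xi)-m\xi|\le\mu\Sigma|\xi|^3.$$
Fourier inversion yields $h\lesssim\Sigma^{-1/2}$ and $h(m)\gtrsim\Sigma^{-1/2}$. It also yields
$$|h'(x)|\le\frac1{2\pi}\int|\xi|\,\big|\operatorname{Im}\big(e^{-i\xi x}\hat h(\xi)\big)\big|\,d\xi\lesssim\frac{|x-m|+\mu}{\Sigma^{3/2}}.$$
Thus $h(1)\asymp\Sigma^{-1/2}$, and $h(1-y)=h(1)\big(1+O(\epsilon(1+y/\mu)^2)\big)$ for all $y\ge0$.

Finally, we bound the first term in (7.4). The logarithm of the integrand of $c_i$ is concave. Its derivative at $q/2$ is at least $cNq-2/q>0$. So at least half of the integral comes from $x\ge q/4$. The integrand of $c_k$ is $x/(d_k+x)$ times that of $c_i$, and hence $c_k\gtrsim qc_i$. The ratio of the first term in (7.4) to the value of the second at $y=0$ is therefore $O(y/q)=O(\epsilon y/\mu)$. This proves the claim on the density. Inserting it into (7.2) gives (7.3). ∎

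### 7.2 The martingale part

**Proposition 7.3.** *Let $\mathcal M(z)=L_0(X_t-z)-\Phi_t(X_0-z)$. Then $\operatorname{Var}\int_{\mathfrak B}\phi\,\mathcal M\,d^2z\prec\kappa$.*

**Proof.** We have $\mathcal M=L_0-\mathbb E[L_0\mid X_0]$. By (2.2), (2.5) and (3.1), $\mathcal M(z)=O_2(1)$. The non-separated pairs therefore contribute $O_\prec(\kappa)$ to the variance.

Fix separated $z,z'$. The process $s\mapsto\Phi_{t-s}(X_s-z)$ is a martingale, and Itô's formula gives
$$\big|\mathbb E\mathcal M(z)\mathcal M(z')\big|=\Big|\frac2N\int_0^t\mathbb E\operatorname{Re}\operatorname{tr}\mathcal R\mathcal R'^*\,d\tau\Big|\le\frac1N\int_0^t\mathbb E\sum_{i,j}g_ig_j'o_{ij}\,d\tau.\tag{7.5}$$
The quantities in the integrand are those of $\Phi_\tau$ at $X_{t-\tau}-z$ and $X_{t-\tau}-z'$. For $\tau\le N^{-20}$, use $g_i^2\le\lambda_1^{-1}\theta^{-1/2}$ and (3.1). These times contribute $O(N^{-1})$.

For larger $\tau$, we first show that $\lambda_2(X_t-z)\prec\kappa^{-2}/N$. Take $\eta=N^{-1+\varepsilon}\kappa^{-1/2}$. If $\lambda_2\ge\eta/\kappa$, then $n_\eta\le1+2\kappa^2n_{\eta/\kappa}$. With overwhelming probability this contradicts (2.5), since $\sqrt\kappa\lesssim\rho\lesssim1$. Lemma 7.1 now gives
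$$g_i\prec\frac{\kappa^{-2}}{\lambda_i+\ell},\qquad\ell=\tau+\sqrt{\tau/N}.$$

We split the sum in (7.5) according to $\max(\lambda_i,\lambda_j')$. If this exceeds $\sqrt t/2$, one of the two weights is $\prec\kappa^{-2}t^{-1/2}$. Each row and column of $(o_{ij})$ sums to $2$, and (2.5) gives $\sum_i(\lambda_i+\ell)^{-1}\prec N+1/\ell$. These pairs contribute $O_\prec(\kappa^{-4}t^{-1/2}(N+1/\ell))$.

Group the remaining pairs by the dyadic size $\eta\in[\ell,\sqrt t]$ of $\max(\lambda_i,\lambda_j',\ell)$. Each group contributes $O_\prec(\kappa^{-4}\Omega(\eta)/(\ell\eta))$. By Proposition 5.4,
$$\frac1N\,\mathbb E\sum_{i,j}g_ig_j'o_{ij}\prec\kappa^{-16}\Big(\frac{\sqrt t}\ell+\frac{N^{-1/6}}{N\ell^2}+\frac1{\sqrt t}+\frac1{N\ell\sqrt t}\Big).$$
Both $\ell$ and $N\ell^2$ are at least $\tau$. The integral over $N^{-20}\le\tau\le t$ is therefore $O_\prec(\kappa^{-16}\sqrt t)=O_\prec(\kappa^{34})$. ∎

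### 7.3 The conditional mean

**Proof of Theorem 3.2.** By Proposition 7.3, it suffices to prove that for each $z\in\mathfrak B$,
$$\operatorname{Var}\big(\Phi_t(X_0-z)-L_{\eta_z}(X_0-z)\big)\prec N^{-1/2}.\tag{7.6}$$
Let $A=X_0-z$ and $\theta=t/N$. Define
$$\psi(x)=\sum_j\log(\lambda_j^2+x)-x/\theta,\qquad\Lambda(A)=\sup_{x>0}\psi(x).$$
By (2.5) and (3.2),
$$\psi'(\eta_z^2)=n_{\eta_z}/\eta_z^2-N/t\prec\eta_z^{-2}.$$
On the event $\|A\|\le C$, we have $-\psi''\gtrsim N$ on $(0,1]$. The maximizer $q$ thus satisfies $q\asymp\eta_z^2$ with overwhelming probability, and
$$\Lambda(A)=L_{\eta_z}(A)-\eta_z^2/\theta+O_\prec(N^{-1}\eta_z^{-4}).\tag{7.7}$$

Both $\Phi_t$ and $\Lambda$ are functions of the singular values, and $\partial_{\lambda_i}\Lambda=2\lambda_i/(\lambda_i^2+q)$. Whenever $q\asymp\eta_z^2$ and $\lambda_N\le C$, (7.3) gives
$$|\partial_{\lambda_i}(\Phi_t-\Lambda)|\lesssim N^{-1}q^{-5/2}\lesssim N^{-1}t^{-8}.$$

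Now resample one row of $X_0$. By interlacing, the vector of singular values moves by $O(1)$ in $\ell^1$, with overwhelming probability. Along the segment joining the two vectors, $\psi'(\eta_z^2/2)$ and $\psi'(2\eta_z^2)$ change by $O(\eta_z^{-3})$. At its starting point they are at least $cN\eta_z^2$ and at most $-cN\eta_z^2$, respectively. Hence $q\asymp\eta_z^2$ on the whole segment, and $\Phi_t-\Lambda$ changes by $O(N^{-1}t^{-8})$.

The Efron–Stein inequality over the $N$ rows gives $\operatorname{Var}(\Phi_t-\Lambda)\prec N^{-1}t^{-16}$. Together with (7.7), this proves (7.6). ∎

**Proof of Proposition 3.3(ii).** Condition on $X_0$ and diagonalize $A=X_0-z$ as in Section 7.1. By the previous proof, Lemma 7.2 applies with $\tau=t$ and $q\lesssim t^2$, with overwhelming probability. The Schur complement formula gives
$$\eta^2\big[(WW^*+\eta^2)^{-1}\big]_{ii}\le\frac{\eta^2}{\eta^2+|(W\mathbf n)_i|^2}.$$
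Take $\eta=\eta_-$. By (7.1), the average of the right side over $\zeta$ is $O\big(\eta^2\log N/(\theta+\lambda_i^2y)\big)$. By Lemma 7.2,
$$\mathbb E\frac1{\theta+\lambda_i^2y}\lesssim\frac{q\log N}{\theta(\lambda_i^2+q)}.$$
Sum over $i$ and use the equation for $q$. We obtain $\mathbb En_{\eta_-}\prec\eta_-^2q/\theta^2\lesssim(N\eta_-)^2=\kappa^2$. ∎

## 8. Removal of the Gaussian component: proof of Theorem 2.2

Set $F_-(X)=\int\phi\,L_{\eta_-}(X-z)\,d^2z$. Replace the entries of $X$ by those of $X_t$ one at a time. Every intermediate matrix has profile $S$, so (2.5) gives $\max|G_{\alpha\beta}|\prec1/\kappa$ at $\eta_-$.

A derivative of $L_{\eta_-}$ of order $p\ge1$ in one entry is a polynomial of degree $p$ in the entries of $G$. It is therefore $\prec\kappa^{-p}$. By (2.6), the same bound holds for $n_\eta=\frac\eta2\partial_\eta L_\eta$ at $\eta=\eta_-$.

In each replacement, expand to fourth order in the replaced entry. The terms of order at most three cancel. The rest contribute $O_\prec(tN^{-2}\kappa^{-4}+N^{-5/2}\kappa^{-5})$. Summing over the $N^2$ entries gives
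$$|\mathbb E\,\mathcal F(X)-\mathbb E\,\mathcal F(X_t)|\prec(1+|\xi|)^5\,t\kappa^{-5}\tag{8.1}$$
when $\mathcal F$ is $e^{i\xi F_-}$. The same bound holds with $\xi=0$ when $\mathcal F$ is $F_-$ or $n_{\eta_-}(\,\cdot-z)$.

We bound $\mathbb En_{\eta_-}$ by Proposition 3.3 on $\mathfrak B\cup\mathfrak O$ and by (2.5) on the remaining set. With (8.1), this gives
$$\int_{|z|\le R}\mathbb En_{\eta_-}(Y-z)\,d^2z\prec\kappa\qquad\text{for }Y\in\{X,X_t\}.$$
Both matrices satisfy (A), the second by (3.1). On the event $\lambda_1\ge N^{-B}$, apply (2.2). On its complement, apply Cauchy–Schwarz together with $\int_{|z|\le R}\mathbb E(L_0^2+L_{\eta_-}^2)\,d^2z\prec N^2$. The last bound holds because $L_0=\sum_i\log|\sigma_i-z|^2$ and the logarithm is locally square integrable. We conclude that
$$\int_{|z|\le R}\mathbb E\big(L_{\eta_-}-L_0\big)(Y-z)\,d^2z\prec\kappa.\tag{8.2}$$

By (1.1) and (8.2), $\mathbb E|\operatorname{LSS}(f)-F_-(X)|\prec\kappa$. By (8.1), we may then replace $F_-(X)$ by $F_-(X_t)$, both in the characteristic function and in the centering.

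It remains to compare $F_-(X_t)$ with the variable $F$ of Theorem 3.1. We split the integral defining $F_-(X_t)$ into three parts.

- The centered integral over the complement of $\mathfrak B\cup\mathfrak O$ is $O_2(\kappa)$, by (2.5).
- On $\mathfrak O$, we have $0\le L_{\eta_1}-L_{\eta_-}\le2n_{\eta_1}\log N$. This has expectation $O_\prec(N^{-1/6})$, by Proposition 3.3(i).
- On $\mathfrak B$, (8.2) replaces $L_{\eta_-}$ by $L_0$. Theorem 3.2 then replaces $L_0(X_t-z)$ by $L_{\eta_z}(X_0-z)$.

Altogether,
$$\mathbb E\big|(F_-(X_t)-\mathbb EF_-(X_t))-(F-\mathbb EF)\big|\prec\sqrt\kappa.$$
Theorem 2.2 now follows from Theorem 3.1, after decreasing $c$. ∎
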